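# Strong NF algebras from traces: groupoids, crossed products, and reduction to the simple case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moradi proved that $C^*(G)$ is strong NF for every countable amenable group $G$. We extend this to all twisted amenable étale groupoids with an invariant measure of full support, and to twisted crossed products with type I or simple UCT coefficients. We also prove, without a UCT hypothesis, that every separable nuclear C\*-algebra with a faithful trace embeds in a simple nuclear C\*-algebra with a unique trace. It follows that all separable nuclear algebras with a faithful trace are strong NF if and only if the simple unital monotracial ones are quasidiagonal. The latter assertion is a theorem in a recent preprint of H. Lin.

## 1. Introduction

A separable C\*-algebra is *strong NF* if it is the closure of an increasing sequence of subspaces, each completely order isomorphic to a finite-dimensional C\*-algebra [BK1]. This property is stronger than being nuclear and quasidiagonal (QD). Below, "trace" means tracial state unless we say "densely defined". Groupoids are second countable, locally compact and Hausdorff.

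### Previous results

Tikuisis, White and Winter [TWW] proved that a separable nuclear UCT algebra with a faithful trace is QD. Schafhauser [Sc] embedded every such algebra in a simple AF algebra. Barlak and Li [BL] proved the UCT for nuclear twisted étale groupoid algebras.

For prime algebras with a faithful trace, these results give strong NF through the work of Blackadar and Kirchberg [BK2]. For other algebras one needs quasidiagonality of many quotients, and the UCT is not known to pass to quotients. Amini and Moradi [AM] proved that $C^*(G)$ is strong NF for amenable ICC groups, and Moradi [Mo] proved it for all countable amenable groups. He also observed that the UCT conjecture would give strong NF for every separable unital nuclear algebra with a faithful trace.

Finally, a recent preprint of Lin [Lin, Theorem 1.3] states, without the UCT, that every *simple* unital separable nuclear C\*-algebra with a trace is QD, as are all its traces.

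### New results

**Theorem A.** *The following C\*-algebras are strong NF.*

(a) *$C_r^*(\mathcal G,\Sigma)$, where $\Sigma$ is a twist over an amenable étale groupoid $\mathcal G$ with an invariant Radon measure of full support.*

(b) *Every twisted crossed product $A_0\rtimes_{\alpha,w}G$, where $G$ is countable and amenable and $A_0$ is separable and type I with a faithful invariant trace.*

(c) *Every twisted crossed product $A_0\rtimes_{\alpha,w}G$, where $G$ is countable and amenable and $A_0$ is a simple unital separable nuclear UCT algebra with a trace.*

There is no freeness, minimality or outerness hypothesis. Each part contains Moradi's theorem, as the untwisted case with one unit or with $A_0=\mathbb C$. Part (a) covers all twisted group algebras of countable amenable groups. By [Re] and [Ta], it also covers **every separable nuclear C\*-algebra with a Cartan subalgebra and a faithful trace**. Part (b) covers second countable amenable SIN groups (Remark 4.1).

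**Theorem B.** *Let $A$ be a separable nuclear C\*-algebra with a faithful trace. Then $A$ has a trace-preserving embedding into a simple unital separable nuclear C\*-algebra with a unique trace.*

For $A$ satisfying the UCT, this follows from [Sc]. The new point is that no UCT is assumed.

**Theorem C.** *The following statements about separable nuclear C\*-algebras are equivalent.*

1. *Every simple unital one with a unique trace is QD.*
2. *Every trace on such an algebra is quasidiagonal.*
3. *Every one with a faithful trace is strong NF.*
4. *Every one with a separating family of densely defined lower semicontinuous traces is strong NF.*
5. *Every one that satisfies the UCT and has a faithful trace is strong NF.*

Thus the quasidiagonality problem for faithful traces [STW, Problem IX(1)] reduces to the simple monotracial case. By (5), replacing the hypotheses of Theorem A with the UCT alone is equivalent to solving that problem.

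Lin's theorem contains (1), so Theorem C removes simplicity from it and strengthens its conclusion.

**Corollary D** (using [Lin, Theorem 1.3]). *Statements (1)–(5) hold. In particular:*

- *$C^*(G)$ is strong NF for every second countable amenable unimodular locally compact group $G$.*
- *$\pi_t(C^*(G))$ is strong NF for every countable amenable group $G$ and every trace $t$.*
- *A separable C\*-algebra is strong NF if and only if it is the closure of an increasing sequence of nuclear subalgebras with faithful traces.*

Lin's paper is a preprint, and I have not verified its proof. **Only Corollary D depends on it. Theorems A, B and C are unconditional.**

## 2. Quoted results and a criterion

Besides standard facts from [BO], we use the following results.

**(Q1)** A separable C\*-algebra is strong NF if and only if it is nuclear and has a separating family of quasidiagonal irreducible representations [BK2, BK3]. The closure of an increasing sequence of strong NF algebras is strong NF. Every strong NF algebra is the closure of an increasing sequence of nuclear residually finite-dimensional subalgebras [BK1, §6.1].

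**(Q2)** A separable C\*-algebra is QD if and only if it admits asymptotically multiplicative, asymptotically isometric contractive completely positive (c.c.p.) maps into matrix algebras. In that case, every faithful representation on a separable Hilbert space whose image contains no nonzero compact operator is quasidiagonal (Voiculescu; see [BO, Chapter 7]). A trace is called *quasidiagonal* if it is the pointwise limit of $\operatorname{tr}\circ\phi_n$ for asymptotically multiplicative c.c.p. maps $\phi_n$ into matrix algebras.

**(Q3)** A separable nuclear UCT algebra with a faithful trace is QD [TWW, Corollary B]. It has a trace-preserving embedding into a simple unital AF algebra with a unique trace [Sc, Theorem A].

**(Q4)** If the reduced C\*-algebra of a twisted étale groupoid is nuclear, then it satisfies the UCT [BL, Theorem 1.1].

**(Q5)** Let a countable amenable group $G$ act on a separable C\*-algebra $B$. If $B\rtimes K$ satisfies the UCT for every finite subgroup $K$, then so does $B\rtimes G$ ([HK] and [MN, Corollary 9.4]).

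**(Q6)** Let $\alpha_1,\dots,\alpha_n$ be outer automorphisms of a simple unital C\*-algebra $B$. Given $a\in B_+$, $a_1,\dots,a_n\in B$ and $\varepsilon>0$, there is $x\in B_+$ of norm one with $\|xax\|\ge\|a\|-\varepsilon$ and $\|xa_i\alpha_i(x)\|\le\varepsilon$ for all $i$ [Ki, Lemma 3.2].

The first lemma is the argument of [Mo, §5].

**Lemma 2.1.** *Let $A$ be separable and nuclear. Suppose that $A$ has a separating family of quotients, each of which is prime, is QD and has a faithful trace. Then $A$ is strong NF.*

*Proof.* By Dixmier's theorem, each of these quotients has a faithful irreducible representation. If this representation is infinite-dimensional, its image contains no nonzero compact operator. Otherwise the image would contain all the compacts, which carry no nonzero bounded trace. The representation is therefore quasidiagonal by (Q2). Finite-dimensional representations are trivially quasidiagonal. Apply (Q1). ∎

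**Lemma 2.2.** *Let $A$ be separable and nuclear, and let $\pi,\pi_n$ be homomorphisms on $A$ with $\|\pi_n(a)\|\to\|\pi(a)\|$ for all $a\in A$. If every $\pi_n(A)$ is QD, then so is $\pi(A)$.*

*Proof.* The formula $\pi(a)\mapsto(\pi_n(a))_n$ embeds the nuclear algebra $\pi(A)$ in $\prod\pi_n(A)/\bigoplus\pi_n(A)$. A Choi–Effros lift gives c.c.p. maps $\theta_n:\pi(A)\to\pi_n(A)$ with $\|\theta_n(\pi(a))-\pi_n(a)\|\to0$. These maps are asymptotically multiplicative and asymptotically isometric. Apply (Q2). ∎

**Proposition 2.3.** *Let $A$ be separable and nuclear with a faithful trace $\tau$, and put $M=\pi_\tau(A)''$. If $zA$ is QD for every central projection $z\in M$, then $A$ is strong NF.*

*Proof.* Take the central decomposition $\pi_\tau=\int_\Omega^\oplus\pi_t\,d\nu(t)$. Almost every $\pi_t$ generates a finite factor, so $\pi_t(A)$ is prime and has a faithful trace. If $z_Y$ is the central projection corresponding to $Y\subseteq\Omega$, then
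$$\|z_Ya\|=\operatorname*{ess\,sup}_{t\in Y}\|\pi_t(a)\|.$$
In particular, the representations $\pi_t$ with $t$ in any conull set separate $A$.

Let $(a_j)$ be dense in $A$, and define a measurable map $f:\Omega\to\mathbb R^{\mathbb N}$ by $f_j(t)=\|\pi_t(a_j)\|$. For almost every $t$, the point $f(t)$ lies in the support of $f_*\nu$. For such $t$, the sets
$$Y_n=\{s:|f_j(s)-f_j(t)|<1/n\text{ for all }j\le n\}$$
have positive measure. Hence $\|z_{Y_n}a\|\to\|\pi_t(a)\|$ for all $a\in A$. By Lemma 2.2, $\pi_t(A)$ is QD. Apply Lemma 2.1. ∎

## 3. Twisted groupoids

We prove Theorem A(a). Write $X=\mathcal G^{(0)}$ and $A=C_r^*(\mathcal G,\Sigma)$. Exhaust $X$ by increasing relatively compact open sets. The algebras of the restricted twisted groupoids then increase to a dense subalgebra of $A$. By (Q1), we may therefore assume that the invariant measure $\mu$ is a probability measure.

As in [Mo], we use subgroups generated by finite conjugation-invariant sets. For groupoids these subgroups vary only measurably, and a compact set need not meet their union inside a single stage. We handle this with a norm estimate that is uniform over all measurable normal subgroup bundles.

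### 3.1. Measurable notation

Let $\tau$ be the faithful trace on $A$ given by restricting to $X$ and integrating against $\mu$. Put $M=\pi_\tau(A)''$ and $D=L^\infty(X,\mu)\subseteq M$. Write $\sigma\mapsto\dot\sigma$ for the map $\Sigma\to\mathcal G$. Every $m\in M\subseteq L^2(M,\tau)$ is represented by a Borel function $\hat m$ on $\Sigma$ with $\hat m(\lambda\sigma)=\bar\lambda\hat m(\sigma)$ for $\lambda\in\mathbb T$.

A *bisection* will mean a Borel set $V\subseteq\Sigma$ on which the range and source maps $r,s$ are injective. It determines a partial isometry $u_V\in M$, whose function is $1$ on $V$ and $0$ off $\mathbb TV$. We have $u_Vu_W=u_{VW}$ and $u_V^*=u_{V^{-1}}$, and these elements span a weakly dense subalgebra of $M$. Countably many sets $\mathbb TV$ cover $\Sigma$. Call $V$ *bounded* if $\dot V\setminus X$ is relatively compact in $\mathcal G$.

A *normal subbundle* is a Borel set $H=\bigsqcup_{x\in X}H_x\subseteq\Sigma$ such that each $H_x$ is a subgroup of the isotropy group $\Sigma_x^x$ containing $\mathbb T$, and $\sigma H_{s(\sigma)}\sigma^{-1}=H_{r(\sigma)}$ for all $\sigma\in\Sigma$.

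Let $L(H)$ be the von Neumann algebra generated by the $u_V$ with $V\subseteq H$. It contains $D$ in its centre. The trace-preserving expectation $E_H:M\to L(H)$ restricts functions to $H$. Consequently, for every bisection $V$ and every $m\in M$,
$$E_H(u_V)=u_V1_{s(V\cap H)},\qquad E_H(u_V^*mu_V)=u_V^*E_H(m)u_V. \tag{3.1}$$
The second identity follows from normality of $H$.

For $c\in L(H)$ we have $cu_V=u_V(u_V^*cu_V)$. Hence
$$B_H=\overline{\operatorname{span}}^{\|\cdot\|}\{u_Vc: V\text{ bounded},\ c\in L(H)\}$$
is a unital C\*-algebra. It contains both $A$ and $L(H)$.

### 3.2. Uniform approximation

**Lemma 3.1.** *There are positive integers $k_1,k_2,\dots$ with the following property. For every normal subbundle $H$ there are c.c.p. maps*
$$\phi_i^H:M\to\mathbb M_{k_i}(L(H)),\qquad\psi_i^H:\mathbb M_{k_i}(L(H))\to B_H$$
*such that:*

(i) *$\|\psi_i^H\phi_i^H(b)-b\|\to0$ for $b\in B_H$, and for $b\in A$ the convergence is uniform in $H$;*

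(ii) *both maps commute with multiplication by elements of $Z(M)\cap L(H)$;*

(iii) *$\|\phi_i^H(m)\|\le k_i\|E_H(m)\|$ for $m\in M_+$.*

*Proof.* Amenability gives nonnegative $\xi_i\in C_c(\mathcal G)$ with $\sum_{r(\beta)=x}\xi_i(\beta)^2\le1$ for all $x$, such that
$$\rho_i(\gamma)=\sum_{r(\beta)=s(\gamma)}\xi_i(\gamma\beta)\xi_i(\beta)\longrightarrow1$$
uniformly on compact sets. Increase $\xi_i$ on $X$ so that all the sums of squares equal $1$. Now $\rho_i\to1$ uniformly on $\dot W$ for each bounded bisection $W$. Choose bounded bisections $V_1,\dots,V_{k_i}$ whose images cover the support of $\xi_i$. These choices do not involve $H$.

Fix $i$ and $H$, and drop the index $i$. For a coset $\beta H$ in $\Sigma$, put
$$\eta(\beta H)=\Big(\sum_{\gamma\in\dot\beta\dot H}\xi(\gamma)^2\Big)^{1/2},\qquad
\rho^H(\sigma)=\sum_{\beta H:\,r(\beta)=s(\sigma)}\eta(\sigma\beta H)\,\eta(\beta H).$$
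The Cauchy–Schwarz inequality gives
$$\rho(\dot\sigma)\le\rho^H(\sigma)\le1.$$
Normality of $H$ gives $\rho^H(\sigma h)=\rho^H(\sigma)$ for $h\in H_{s(\sigma)}$.

Replace $V_j$ by $V_j\setminus\bigcup_{l<j}V_lH$, so that the sets $V_jH$ are disjoint. Put $v_j=u_{V_j}$. Define $d_j\in D$ by $d_j(r(\beta))=\eta(\beta H)$ for $\beta\in V_j$, and $d_j=0$ off $r(V_j)$. Then
$$E_H(v_j^*v_l)=\delta_{jl}v_j^*v_j,\qquad\sum_jd_j^2=1.$$
Thus the maps
$$\phi(m)=[E_H(v_j^*mv_l)]_{j,l},\qquad\psi([c_{jl}])=\sum_{j,l}d_jv_jc_{jl}v_l^*d_l$$
are normal and c.c.p. They satisfy (ii). The norm of a positive operator matrix is at most the sum of the norms of its diagonal entries, so (3.1) gives (iii).

For any bisection $W$,
$$\psi\phi(u_W)=\sum_{j,l}d_j\,u_{W\cap V_jHV_l^{-1}}\,d_l.$$
The function on the right is supported on $\mathbb TW$, and its value at $\sigma\in W$ is $\rho^H(\sigma)$. Define $g_W\in D$ by $g_W(r(\sigma))=\rho^H(\sigma)$ for $\sigma\in W$, and $g_W=0$ off $r(W)$. Since $\rho^H$ is constant on cosets,
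$$\psi\phi(u_Wc)=g_Wu_Wc$$
for $c=u_U$ with $U\subseteq H$. Both sides are normal in $c$, so the identity holds for all $c\in L(H)$. Therefore
$$\|\psi\phi(u_Wc)-u_Wc\|\le\|c\|\sup_{\gamma\in\dot W}(1-\rho(\gamma)).$$
This proves convergence on $B_H$. Each element of $C_c(\mathcal G,\Sigma)$ is a finite sum of terms $u_Wd$ with $W$ bounded and $d\in D$, which gives the uniformity in (i). ∎

### 3.3. Quasidiagonal enlargements

**Lemma 3.2.** *Let $H$ be a normal subbundle with $[H_x:Z(H_x)]\le N$ for all $x$. Then every separable C\*-subalgebra of $B_H$ is QD.*

*Proof.* The centres $K_x=Z(H_x)$ form a normal subbundle $K$. Put $C=L(K)$ and $E=E_K$. The algebra $C$ is central in $L(H)$.

Using a countable cover by bisections, choose bisections $U_1,\dots,U_N\subseteq H$, possibly empty, with $H=\bigsqcup_jU_jK$. Every $c\in L(H)$ equals $\sum_ju_{U_j}E(u_{U_j}^*c)$. So every irreducible image of the C\*-algebra $L(H)$ has dimension at most $N$, and $L(H)$ is nuclear. By Lemma 3.1(i), $B_H$ is nuclear.

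Let $\mathcal S$ be the $*$-semigroup of all $u_V$ that belong to $B_H$. Then $B_H=\overline{\operatorname{span}}\,\mathcal SC$. Call a pair $(\mathcal S',C')$ *admissible* if:

- $\mathcal S'\subseteq\mathcal S$ is a countable $*$-subsemigroup containing $1$;
- $C'\subseteq C$ is a separable unital C\*-subalgebra;
- $v^*C'v\subseteq C'$ and $E(v)\in C'$ for all $v\in\mathcal S'$.

Every separable subalgebra of $B_H$ lies in $\overline{\operatorname{span}}\,\mathcal S'C'$ for some admissible pair. It also lies in a separable nuclear subalgebra. Alternate these two enlargements, keeping the pairs increasing, and take the closure of the union. It then suffices to prove that a nuclear algebra $B'=\overline{\operatorname{span}}\,\mathcal S'C'$, with $(\mathcal S',C')$ admissible, is QD.

We identify $B'$ as a twisted groupoid algebra by the Kumjian–Renault construction (compare [Re]). Write $C'=C(Y)$. Each $v\in\mathcal S'$ induces a partial homeomorphism $\alpha_v$ with clopen domain $Y_v=\{y:v^*v(y)=1\}$, determined by $c(\alpha_v(y))=(v^*cv)(y)$. For $v,w\in\mathcal S'$, put $f=E(w^*v)$. By (3.1),
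$$f^*f\text{ is a projection}\qquad\text{and}\qquad v\,f^*f=wf. \tag{3.2}$$

Glue the trivial line bundles $\{v\}\times Y_v\times\mathbb C$ by the rule
$$(v,y,\lambda)\sim\big(w,y,\lambda E(w^*v)(y)\big)\quad\text{whenever }E(w^*v)(y)\ne0.$$
By (3.2), this is an equivalence relation compatible with the operations
$$(v,\alpha_w(y),\lambda)(w,y,\lambda')=(vw,y,\lambda\lambda'),\qquad
(v,y,\lambda)^*=(v^*,\alpha_v(y),\bar\lambda).$$
The result is the line bundle of a twist $\Lambda$ over a second countable étale groupoid $\mathcal H$ with unit space $Y$. This groupoid is Hausdorff, because its compact open charts $\{v\}\times Y_v$ overlap in clopen subsets.

Send $b\in\operatorname{span}\mathcal S'C'$ to the section whose coordinate in the chart $w$ is $E(w^*b)$. This map is injective because $E$ is faithful. It sends $vc$ to the section supported in the chart $v$ with coordinate $c$. Hence it is a $*$-isomorphism onto $C_c(\mathcal H,\Lambda)$, and it turns $E$ into restriction to $Y$. Since $E$ is faithful on $B'$, the norm of $B'$ is the reduced norm. Thus $B'\cong C_r^*(\mathcal H,\Lambda)$.

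By (Q4), $B'$ satisfies the UCT. The trace $\tau$ is faithful on $B'$, so $B'$ is QD by (Q3). ∎

### 3.4. Central projections

**Proposition 3.3.** *For every central projection $z\in M$, the algebra $zA$ is QD.*

*Proof.* Outside a null set of units, the function $\hat z$ has the following properties:

- It vanishes off the isotropy, because $z$ commutes with $D$.
- It is invariant under conjugation, because $z$ commutes with the $u_V$ from a countable cover.
- It satisfies $\sum_{\gamma\in\mathcal G_x^x}|\hat z(\gamma)|^2\le1$, because this sum is the value at $x$ of the expectation of $z^*z$ onto $D$.

The saturation of a null set is null. After setting $\hat z=0$ over that saturation, we may assume that these properties hold everywhere.

Put
$$S_{n,x}=\{\sigma\in\Sigma_x^x:\hat z(\sigma)\text{ is real and at least }1/n\}.$$
Each $\mathbb T$-orbit contains at most one point of $S_{n,x}$, so $|S_{n,x}|\le n^2$. Let $(H_n)_x$ be the group generated by $\mathbb T$ and $S_{n,x}$. These groups form increasing normal subbundles $H_n$. The conjugation action of $(H_n)_x$ on $S_{n,x}$ has kernel $Z((H_n)_x)$. So Lemma 3.2 applies to $H_n$, with $N=(n^2)!$.

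Let $z_n=E_{H_n}(z)$. By (3.1), this is a central positive contraction in $M$. The union of the $H_n$ contains every point where $\hat z\ne0$, so $\|z_n-z\|_2\to0$. For $0<\delta\le1/2$, the inequality
$$|1_{[1-\delta,1]}(z_n)-z|\le\delta^{-1}|z_n-z|$$
holds in the abelian algebra $Z(M)$.

Take $k_i$ from Lemma 3.1 and put $\delta_i=1/(2ik_i)$. Since $k_i$ does not depend on the subbundle, we may next choose $n_i$ so large that
$$e_i=1_{[1-\delta_i,1]}(z_{n_i})\in Z(M)\cap L(H_{n_i})$$
satisfies $\|e_i-z\|_2<1/i$. Let $\phi_i,\psi_i$ be the maps of Lemma 3.1 for $H=H_{n_i}$. By (iii),
$$\|\phi_i(e_i(1-z))\|\le k_i\|e_i(1-z_{n_i})\|\le 1/(2i).$$
So the completely positive map $m\mapsto\phi_i(e_i(1-z)m)$ has norm at most $1/(2i)$. For $a\in A$, property (ii) now gives
$$\|e_ia\|\le\|a-\psi_i\phi_i(a)\|+\|\phi_i(e_ia)\|
\le\|a-\psi_i\phi_i(a)\|+\|za\|+\frac{\|a\|}{2i}.$$
By the uniformity in (i), $\limsup\|e_ia\|\le\|za\|$. Since $e_i\to z$ strongly, we also have $\liminf\|e_ia\|\ge\|za\|$.

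Each $e_iA$ is a separable subalgebra of $B_{H_{n_i}}$, so it is QD by Lemma 3.2. Lemma 2.2 shows that $zA$ is QD. ∎

Propositions 2.3 and 3.3 prove Theorem A(a).

## 4. Crossed products

Let $A=A_0\rtimes_{\alpha,w}G$, with implementing unitaries $u_g$. It is separable and nuclear. Let $\tau_0$ be a faithful invariant trace on $A_0$. In case (c), one exists because $G$ is amenable and $A_0$ is simple. Composing $\tau_0$ with the canonical expectation gives a faithful trace $\tau$ on $A$.

### 4.1. Proof of Theorem A(b)

Put $M=\pi_\tau(A)''$ and $N=\pi_\tau(A_0)''$. The algebra $N$ is finite and type I, so $N=\prod_n\mathbb M_n\otimes Z_n$ with each $Z_n$ abelian. The units $p_n$ of these summands are $G$-invariant, and hence central in $M$.

Fix $n$ with $p_n\ne0$. Any two unital embeddings of $\mathbb M_n$ into a finite von Neumann algebra are unitarily conjugate. So there are unitaries $y_g\in p_nN$ such that $v_g=y_gu_g$ commutes with $\mathbb M_n$. We take $v_e=p_n$. The $v_g$ normalize $Z_n$, and $v_gv_hv_{gh}^*\in Z_n$.

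Choose a separable unital invariant subalgebra $C(Y)\subseteq Z_n$ containing these cocycle values and the matrix entries of $p_nA_0$ and of all the $y_g$. Put $B=C^*(C(Y),v_g:g\in G)$. We have $\tau(fv_g)=0$ for $f\in C(Y)$ and $g\ne e$, and $\tau$ is faithful. Hence $B$ is the reduced algebra of a twist over the amenable groupoid $Y\rtimes G$. Its normalized trace comes from an invariant measure of full support. Moreover,
$$p_nA\subseteq\mathbb M_n\otimes B\subseteq p_nM,$$
so $Z(p_nM)$ is the centre of the weak closure of $B$.

Let $z\in M$ be a central projection. By Proposition 3.3, $zp_nA\subseteq\mathbb M_n\otimes zB$ is QD. Therefore $zA\subseteq\prod_nzp_nA$ is QD. Apply Proposition 2.3. ∎

**Remark 4.1.** Let $G$ be a second countable amenable SIN group, that is, one with a basis of conjugation-invariant identity neighbourhoods. It has an open normal subgroup $L\cong\mathbb R^d\times K$ with $K$ compact [GM]. Thus $C^*(G)$ is a twisted crossed product of the type I algebra $C^*(L)$ by $G/L$. The normalized indicators of small invariant neighbourhoods give a separating sequence of invariant vector traces on $C^*(L)$. Hence $C^*(G)$ is strong NF.

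### 4.2. Proof of Theorem A(c)

**Lemma 4.2.** *Let $B$ be a unital separable nuclear UCT algebra. Every twisted crossed product of $B$ by a countable amenable group $Q$ preserving a faithful trace is QD.*

*Proof.* Take a free action of $Q$ on a zero-dimensional compact metrizable space $Y$ [HM]. After restricting to the support of an invariant probability measure, we may assume that this measure has full support. The crossed product embeds in $(B\otimes C(Y))\rtimes Q$, which is nuclear and has a faithful trace.

A finite subgroup $K$ has a clopen fundamental domain $Y_0$, and
$$(B\otimes C(Y))\rtimes K\cong\mathbb M_{|K|}(B\otimes C(Y_0))$$
satisfies the UCT. Remove the twist by stabilization [PR], and then apply (Q5) and (Q3). ∎

We now adapt the trace selection of [Mo, §3]. Let $\Gamma$ be the group of those unitaries $vu_g$, with $v\in U(A_0)$, that commute with $A_0$. Then $\Gamma/\mathbb T$ is the normal subgroup
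$$H=\{g\in G:\alpha_g\text{ is inner}\}.$$
Conjugation by the $u_g$ defines an action of $G$ on $\Gamma$ and on $C=C^*(\Gamma)\subseteq A$. This action includes all inner automorphisms of $\Gamma$, so invariant states on $C$ are traces.

For $L\lhd G$, write $A_L=A_0\rtimes L$ and let $E_L:A\to A_L$ be the canonical expectation. Since $A_0$ is simple and nuclear, $A_H=A_0\otimes C$. Each invariant state $\sigma$ on $C$ gives a trace
$$t_\sigma=(\tau_0\otimes\sigma)\circ E_H$$
on $A$. By Choquet's theorem, $\tau|_C=\int\sigma\,d\nu(\sigma)$ for a measure $\nu$ on the extreme invariant states. Then $\tau=\int t_\sigma\,d\nu(\sigma)$. So the representations $\pi_{t_\sigma}$, with $\sigma$ in any conull set, separate $A$. Their images have faithful traces. By Lemma 2.1, it remains to show that almost every image is QD and prime.

We use the following observation twice. If a trace $t$ satisfies $t=t\circ E_L$, then $\pi_t(A)$ is the reduced twisted crossed product of $\pi_t(A_L)$ by $G/L$. Indeed, a transversal gives a generating covariant pair, and the trace-preserving expectation is faithful and vanishes on the nontrivial cosets.

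*Quasidiagonality.* Let $\Gamma_f$ be the subgroup of elements of $\Gamma$ with finite $G$-orbit, and take $x\in\Gamma\setminus\Gamma_f$. If its orbit is finite modulo $\mathbb T$, then it contains two different scalar multiples of one element. In that case every invariant state vanishes at $x$. Otherwise, let $b$ be the average of $m$ elements of the orbit that are distinct modulo $\mathbb T$. Then
$$\int|\sigma(x)|^2\,d\nu=\int|\sigma(b)|^2\,d\nu\le\tau(b^*b)=1/m.$$
Since $\Gamma/\mathbb T$ is countable, almost every $\sigma$ vanishes off $\Gamma_f$.

For such $\sigma$, the trace $t=t_\sigma$ satisfies $t=t\circ E_L$ with $L=\Gamma_f/\mathbb T$. Thus
$$\pi_t(A)=\big(A_0\otimes\pi_t(C^*(\Gamma_f))\big)\rtimes G/L.$$
Every finitely generated subgroup of $\Gamma_f$ has centre of finite index. So $\pi_t(C^*(\Gamma_f))$ is an inductive limit of subhomogeneous algebras, and the coefficient algebra satisfies the UCT. By Lemma 4.2, $\pi_t(A)$ is QD.

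*Primeness.* Put $C_t=\pi_t(C)$. Then $\pi_t(A)=(A_0\otimes C_t)\rtimes G/H$, with a faithful expectation $E$ onto $A_0\otimes C_t$. Let $J$ be a nonzero ideal, and suppose that $J\cap(A_0\otimes C_t)=0$.

Take $0\ne y\in J_+$ and put $b=E(y)$. Choose a state $\rho$ on $C_t$ with $a=(\mathrm{id}\otimes\rho)(b)\ne0$. Given $\varepsilon>0$, approximate $y-b$ within $\varepsilon$ by a finite sum $\sum a_ic_i\pi_t(u_{g_i})$ with $a_i\in A_0$, $c_i\in C_t$ and $g_i\notin H$. By (Q6), there is a positive contraction $x\in A_0$ with
$$\|xax\|\ge\|a\|-\varepsilon,\qquad\|xyx-xbx\|\le2\varepsilon.$$
The quotient map by $J$ is isometric on $A_0\otimes C_t$. Therefore
$$\|a\|-\varepsilon\le\|xax\|\le\|xbx\|\le2\varepsilon,$$
which is false for small $\varepsilon$.

So $J$ meets $A_0\otimes C_t$ nontrivially. As $A_0$ is simple and nuclear, $J\cap C_t$ is a nonzero invariant ideal of $C_t$. Let $p\in C_t''$ be its support projection. The invariant functional $t(p\,\cdot)$ on $C$ is dominated by $\sigma$, so extremality makes it equal to $t(p)\sigma$. Evaluating the normal extensions at $p$ gives $t(p)=t(p)^2$, and hence $p=1$.

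Thus every nonzero ideal of $\pi_t(A)$ acts nondegenerately. Two such ideals cannot have zero product, so $\pi_t(A)$ is prime. This completes the proof of Theorem A. ∎

## 5. The embedding theorem

We prove Theorem B. The plan is to let $A$ act by multipliers on the hereditary kernel of a pure state of a simple AF algebra, and then adjoin these multipliers to the AF algebra. The construction is modelled on Denjoy's blow-up of an orbit and on Putnam's orbit-breaking subalgebras [Pu].

A faithful trace on a nonunital algebra extends to a faithful trace on its minimal unitization. We may therefore assume that $A$ is unital, with faithful trace $\tau_A$.

### Step 1: A acts by multipliers

The cone $CA=C_0((0,1])\otimes A$ is nuclear and contractible, so it satisfies the UCT. It has the faithful trace $\mathrm{Leb}\otimes\tau_A$. By (Q3), there is a trace-preserving inclusion $CA\subseteq F$, where $F$ is a simple unital AF algebra with a unique trace $\tau$.

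Since $F$ is infinite-dimensional, $R=\pi_\tau(F)''$ is a II$_1$ factor. The inclusion extends to a unital normal trace-preserving embedding
$$L^\infty[0,1]\,\bar\otimes\,\pi_{\tau_A}(A)''\subseteq R.$$
Identify $A$ with $1\otimes A$.

Let $\iota(s)=s$, $h=\iota\otimes1$ and $I=\overline{hFh}$. For $a\in A$ and $x\in F$,
$$a\,hxh=h^{1/2}(\iota^{1/2}\otimes a)xh\in I.$$
Thus $AI\subseteq I$. The hereditary subalgebra $I$ has an increasing approximate unit of projections $(p_n)$. Since $h$ is not invertible and $\tau(h^{1/n})\to1$, we have $\tau(p_n)<1$ and $\tau(p_n)\to1$.

### Step 2: Moving the hereditary subalgebra

Write $F=\overline{\bigcup F_n}$ with increasing unital finite-dimensional subalgebras $F_n$. Choose projections $q_1\ge q_2\ge\cdots$ with $q_n$ minimal in $F_n$. There is a state $\omega$ on $F$ such that
$$q_nxq_n=\omega(x)q_n\qquad(x\in F_n). \tag{5.1}$$
If the infimum of the $q_n$ in $R$ were nonzero, (5.1) would make it a minimal projection of $R$. Hence $\tau(q_n)\to0$. Put $f_n=1-q_n$ and $I_0=\overline{\bigcup f_nFf_n}$. Then $\tau(f_n)<1$ and $\tau(f_n)\to1$.

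We claim that $uIu^*=I_0$ for some unitary $u\in R$. Projections $p,p'\in F$ with $\tau(p)<\tau(p')$ satisfy $p\precsim p'$ in $F$. Suppose that $w\in F$ is a partial isometry with $w^*w\le p_n$ and $ww^*\le f_m$. Increase $n$ as much as desired, and then increase $m$ until $\tau(f_m)>\tau(p_n)$. Then
$$p_n-w^*w\precsim f_m-ww^*,$$
so $w$ extends to a partial isometry in $F$ with initial projection $p_n$ and final projection under $f_m$. The same argument applies with the two sequences interchanged.

Start from $0$ and alternate these extensions. The resulting partial isometries converge strongly to a unitary $u\in R$. Each $up_n$ lies in some $f_mF$, and each $f_mu$ lies in some $Fp_n$. This proves the claim.

Replace $A$ by $uAu^*$. We now have a unital trace-preserving copy of $A$ in $R$ such that
$$af_n\in I_0\subseteq F\qquad(a\in A,\ n\ge1). \tag{5.2}$$
Define the separable unital algebra
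$$B=C^*(F,A)\subseteq R.$$

### Step 3: B is simple and has a unique trace

We show that $\tau|_F$ has only one state extension to $B$. Let $\varphi$ be any such extension, and let $b=b_1\cdots b_m$, where each $b_j$ is a contraction in $F$ or in $A$. Put $b_j'=b_jf_n$. By (5.2), every $b_j'$ belongs to $F$. Telescoping gives
$$b-b_1'\cdots b_m'=\sum_{j=1}^m b_1\cdots b_j\,q_n\,d_j,\qquad d_j=b_{j+1}'\cdots b_m'\in F.$$
By the Cauchy–Schwarz inequality, the value of $\varphi$ on the $j$th term has modulus at most
$$\varphi(d_j^*q_nd_j)^{1/2}=\tau(d_j^*q_nd_j)^{1/2}\le\tau(q_n)^{1/2}.$$
Therefore $\varphi(b)=\lim_n\tau(b_1f_n\cdots b_mf_n)$, which does not depend on $\varphi$. Such products span a dense subspace of $B$, so $\varphi=\tau|_B$.

Every trace on $B$ restricts to the unique trace on $F$, so $B$ has a unique trace. If $J$ is a proper ideal of $B$, then $F$ embeds in $B/J$. Extend $\tau|_F$ to a state on $B/J$. Its pullback to $B$ must be $\tau|_B$, so $\tau$ vanishes on $J$. Since $\tau$ is faithful, $J=0$.

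### Step 4: B is nuclear

Work in $B^{**}$, and let $q$ be the infimum of the $q_n$ there. By (5.1),
$$qxq=\omega(x)q\qquad(x\in F).$$
Since $qI_0=0$, formula (5.2) gives $qaf_n=0$ for $a\in A$. Hence $qa(1-q)=0$. Applying this also to $a^*$ shows that $q$ commutes with $A$.

For $x\in F_n$, formula (5.1) gives $xq=f_nxq+\omega(x)q$. Therefore
$$axq=(af_nx)q+\omega(x)qa\qquad(a\in A),$$
and $af_nx\in F$. It follows that the norm-closed space $\overline{\operatorname{span}}(FqA)$ is invariant under left multiplication by $A$. It is also invariant under left multiplication by $F$, and it contains $q$. So it contains $Bq$. Multiplying on the left by $q$ gives
$$qBq=qA.$$

Thus $qB^{**}q$ is the weak closure of a quotient of the nuclear algebra $A$, and is injective. If $c$ is the central support of $q$, then $cB^{**}$ is injective as well.

On the complementary summand, $(1-c)f_n\to1-c$ strongly. By (5.2), $(1-c)A$ lies in the weak closure of $(1-c)F$. So $(1-c)B^{**}$ is generated by an AF algebra and is injective.

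Hence $B^{**}$ is injective. By the theorems of Connes and Choi–Effros, $B$ is nuclear. This proves Theorem B. ∎

## 6. Proofs of Theorem C and Corollary D

**(1)⇒(2).** Let $\tau$ be a trace on a separable nuclear algebra $A$. It descends to a faithful trace on the nuclear algebra $\pi_\tau(A)$. Embed this algebra in an algebra $B$ as in Theorem B. By (1), $B$ is QD. A unital QD algebra has a quasidiagonal trace, so the unique trace of $B$ is quasidiagonal. Composing its approximating maps with $A\to B$ shows that $\tau$ is quasidiagonal.

**(2)⇒(3).** An algebra with a faithful quasidiagonal trace is QD, since the approximating maps induce an injective homomorphism into a norm ultraproduct of matrix algebras. Every nonzero algebra $zA$ in Proposition 2.3 is separable and nuclear and has a faithful trace. So it is QD by (2), and that proposition applies.

**(3)⇒(4).** Let $h\in A$ be strictly positive, and put
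$$A_n=\overline{(h-1/n)_+A(h-1/n)_+}.$$
These nuclear subalgebras increase to a dense subalgebra of $A$. A positive element of the Pedersen ideal acts as a unit on $A_n$, so every densely defined lower semicontinuous trace is bounded on $A_n$. The normalized nonzero restrictions therefore separate $A_n$. A strictly positive convex combination of a weak\*-dense sequence of them is a faithful trace. Hence each nonzero $A_n$ is strong NF, and so is $A$ by (Q1).

**(4)⇒(5).** This is immediate.

**(5)⇒(1).** Let $B$ be simple, unital, separable and nuclear with a trace. Its cone $C_0((0,1])\otimes B$ is nuclear, satisfies the UCT and has a faithful trace. By (5) and (Q1), the cone has a quasidiagonal irreducible representation. This representation factors through evaluation at a point of $(0,1]$. Since $B$ is simple, its image is isomorphic to $B$. Hence $B$ is QD. ∎

**Proof of Corollary D.** Lin's theorem gives (1), and hence (2)–(5). For a second countable amenable unimodular group, $C^*(G)$ is separable and nuclear. Its Plancherel trace is faithful, densely defined and lower semicontinuous, so (4) applies. The assertion about $\pi_t(C^*(G))$ is a case of (3). The last assertion follows from (3) and (Q1), because a separable residually finite-dimensional algebra has a faithful trace. ∎
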